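# Ma's theorem on rank one Cohen–Macaulay modules, without class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma proved that certain Segre products, and their completions, have no maximal Cohen–Macaulay module of rank one. His proof computes their divisor class groups using Grothendieck's factoriality theorem and a theorem of Flenner. We give a short proof of the full statement, over any field, that uses only textbook sheaf cohomology. A rank one module would produce a product of extension classes which is nonzero at the generic point but vanishes for degree reasons. We also deduce Ma's counterexample to Schoutens' conjecture by counting monomials.

## 1. Introduction

A nonzero finitely generated module over a Noetherian local ring is *maximal Cohen–Macaulay* (MCM) if its depth equals the dimension of the ring. Over a graded ring, depth is measured at the irrelevant ideal. Modules are not assumed to be graded.

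Let $K$ be any field, and give $K[x_1,\dots,x_n]$ the standard grading. Let $f_1,\dots,f_h$ be a regular sequence of forms of positive degrees $d_1,\dots,d_h$. Put
$$
d=d_1+\dots+d_h,\qquad A=K[x_1,\dots,x_n]/(f_1,\dots,f_h),
$$
$$
R=A\,\#\,K[s,t]=\bigoplus_{j\ge0}A_j\otimes_K K[s,t]_j .
$$
Let $\widehat R$ be the completion of $R$ at its irrelevant ideal $\mathfrak m$.

**Theorem** (Ma [Ma, Theorem 3.4]). *Suppose that $A$ has an isolated singularity, $\dim A\ge4$, and $d>n$. Then neither $R$ nor $\widehat R$ has an MCM module of rank one.*

An MCM module $M$ over $\widehat R$ is *very small* if its multiplicity satisfies $e(M)\le \ell(\widehat R/I)$ for every parameter ideal $I$. Schoutens [Sch] conjectured that every complete local ring has a very small MCM module.

**Corollary** (Ma [Ma, Corollary 3.5]). *Let $K$ be infinite, let $n\ge5$, and let $A=K[x_1,\dots,x_n]/(f)$ be an isolated singularity, where $f$ is a form of degree $n+1$. Then $\widehat R$ has no very small MCM module.*

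### Previous work

The simplest earlier proof that I know is Ma's. It classifies the rank one reflexive modules and checks that none is MCM. It rests on the following results.

1. Grothendieck's solution of Samuel's conjecture [SGA2, XI 3.14] shows that $A$ is factorial, whence $\operatorname{Cl}(R)=\mathbb Z$. See [CL] for a later proof of Grothendieck's theorem.
2. Flenner's theorem [Fl, 1.5] gives $\operatorname{Cl}(\widehat R)=\operatorname{Cl}(R)$.
3. The Goto–Watanabe formula [GW] computes the local cohomology of each divisor class.
4. For the Corollary, the Stückrad–Vogel theory of the $I$-invariant bounds the colength of a parameter ideal.

Ma's construction was recently used by He, Liu and Zhang [HLZ] to disprove a conjecture of Chen and Ngô. The counterexamples to Hochster's small Cohen–Macaulay conjecture announced in 2026 by Anghel (graded case), Chen and OpenAI are surveyed in [An]. Those obstructions exclude MCM modules of every rank. They therefore do not apply to Ma's rings, which have MCM modules of higher rank [Ma, Remark 3.6].

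### What is new

The statements are Ma's, and the contribution here is the proof. Ma's argument is short because it quotes the theorems in (1) and (2). The proof below quotes neither, and it does not prove that $A$ is factorial or compute the class group of $R$.

The main new step is Proposition 2. It replaces Grothendieck's theorem by one first-order lifting for each equation $f_i$, followed by a degree count. No formal schemes or algebraization theorems occur. The completion is handled by Serre vanishing, (3) by the ordinary Künneth formula, and (4) by an explicit system of parameters.

The idea is easiest to see for a hypersurface $X=V(f)$. A rank one MCM module gives a line bundle $L$ on $X$ with little cohomology. This bundle extends to $V(f^2)$, which gives a nonsplit sequence $0\to L(-d)\to \widetilde L\to L\to0$. But when $d>n$, Castelnuovo–Mumford regularity forces every such sequence to split.

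First-order liftings are a known tool. See Auslander, Ding and Solberg [ADS] for modules, and Mohan Kumar, Rao and Ravindra [MRR, Proposition 2] for arithmetically Cohen–Macaulay bundles on hypersurfaces. Our $L$ is not assumed to be arithmetically Cohen–Macaulay. The use of a blow-up to study divisors on a completed cone, as in Section 2, is classical; see Danilov [Da].

### Notation and standard facts

Assume from now on the hypotheses of the Theorem. Put
$$
\mathbb P=\mathbb P^{n-1}_K,\qquad X=\operatorname{Proj}A\subset\mathbb P,\qquad r=\dim X=n-h-1\ge3 .
$$
Since $A$ has depth at least $4$, we have for all $j$
$$
H^0(X,\mathcal O_X(j))=A_j,\qquad H^1(X,\mathcal O_X(j))=H^2(X,\mathcal O_X(j))=0. \tag{1.1}
$$
Thus $X$ is regular and connected, and $A$ is a domain. The ring $R$ is a standard graded domain of dimension $r+2$, with
$$
Y:=\operatorname{Proj}R=X\times\mathbb P^1,\qquad \mathcal O_Y(1)=\mathcal O_X(1)\boxtimes\mathcal O_{\mathbb P^1}(1).
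$$
The ring $\widehat R$ is also a domain, because its associated graded ring is $R$.

We use Serre vanishing, flat base change, the Künneth formula, the freeness of MCM modules over regular local rings, and the equality $\operatorname{Pic}(X\times\mathbb P^1)=\operatorname{Pic}X\oplus\mathbb Z$ [Ha, Exercise II.6.1].

Recall also that a coherent sheaf $Z$ on $\mathbb P$ is *$k$-regular* if $H^q(Z(k-q))=0$ for all $q>0$. In that case $Z(k)$ is globally generated [Mu, Lecture 14], so evaluation of sections gives an exact sequence
$$
0\to Z'\to F\xrightarrow{\ \pi\ } Z\to0,\qquad F=H^0(Z(k))\otimes_K\mathcal O_{\mathbb P}(-k). \tag{1.2}
$$
Its long exact cohomology sequence shows that $Z'$ is $(k+1)$-regular.

## 2. From a module to a line bundle

**Proposition 1.** *If $\widehat R$ has an MCM module $M$ of rank one, then there is a line bundle $L$ on $X$ such that*

- **(a)** *$H^q(X,L(j))=0$ for all $q\ge1$ and $j>0$;*
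- **(b)** *$H^q(X,L(j))=0$ for all $q\le2$ and $j<0$.*

*Proof.* The blow-up of the cone $\operatorname{Spec}R$ at its vertex is the total space of $\mathcal O_Y(-1)$. Let $W$ be its base change to $\widehat R$, and let $p\colon W\to Y$ be the projection. Then $W$ is projective over $\widehat R$. Its closed fibre is the zero section $Y$, whose ideal is the ample line bundle $\mathcal O_W(1)=p^*\mathcal O_Y(1)$. The complement $U=W\setminus Y$ is the punctured spectrum of $\widehat R$.

By properness, every nonempty closed subset of $W$ meets $Y$. Since $Y$ is a regular Cartier divisor, $W$ is regular along $Y$, and hence everywhere. So $M$ defines a line bundle on $U$. Taking the closure of a divisor extends it to a line bundle $\mathcal M$ on $W$. Put $\mathcal L=\mathcal M|_Y$.

We check that $\mathcal N=\mathcal M\otimes p^*\mathcal L^{-1}$ is trivial. There are exact sequences
$$
0\to\mathcal N(j+1)\to\mathcal N(j)\to\mathcal O_Y(j)\to0 .
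$$
We have $H^1(Y,\mathcal O_Y(j))=0$ for $j\ge0$ by (1.1) and Künneth, and $H^1(W,\mathcal N(j))=0$ for $j\gg0$ by Serre vanishing. Descending induction gives $H^1(W,\mathcal N(1))=0$. Hence $1\in H^0(Y,\mathcal O_Y)$ lifts to a section of $\mathcal N$. The zero locus of this section misses $Y$, so it is empty. Thus $\mathcal M\cong p^*\mathcal L$.

Since $M$ has depth $r+2$, flat base change now gives, for $1\le q\le r$,
$$
0=H^{q+1}_{\mathfrak m}(M)=H^q(U,p^*\mathcal L)=\widehat R\otimes_R\bigoplus_{j\in\mathbb Z}H^q(Y,\mathcal L(j)).
$$
Any graded $R$-module embeds in its localization at $\mathfrak m$, and $\widehat R$ is faithfully flat over $R_{\mathfrak m}$. Therefore
$$
H^q(Y,\mathcal L(j))=0\qquad(1\le q\le r,\ j\in\mathbb Z). \tag{2.1}
$$

Replacing $\mathcal L$ by a twist preserves (2.1), so we may assume that $\mathcal L=L\boxtimes\mathcal O_{\mathbb P^1}(-1)$ for a line bundle $L$ on $X$. By Künneth,
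$$
H^q(Y,\mathcal L(j))=
\begin{cases}
H^q(X,L(j))^{\oplus j}& \text{if } j>0,\\
H^{q-1}(X,L(j))^{\oplus(-j)}& \text{if } j<0.
\end{cases}
$$
As $\dim X=r\ge3$, both (a) and (b) follow from (2.1). ∎

## 3. There is no such line bundle

**Proposition 2.** *No line bundle $L$ on $X$ satisfies (a) and (b).*

*Proof.* Suppose that $L$ does. Put $L_i=L(-d_1-\dots-d_i)$, so that $L_0=L$ and $L_h=L(-d)$. Regard these as sheaves on $\mathbb P$. Ext groups are taken over $\mathcal O_{\mathbb P}$, and products of their elements are Yoneda products. We construct classes $\xi_i\in\operatorname{Ext}^1(L_{i-1},L_i)$ and show that $\xi_h\cdots\xi_1$ is both nonzero and zero.

**Step 1: the classes.** Let $X_i=V(f_1,\dots,f_i^2,\dots,f_h)$. The ideal of $X$ in $X_i$ has square zero and is isomorphic to $\mathcal O_X(-d_i)$. So there is an exact sequence
$$
0\to\mathcal O_X(-d_i)\xrightarrow{\,u\mapsto1+uf_i\,}\mathcal O_{X_i}^\times\to\mathcal O_X^\times\to1 .
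$$
Since $H^2(X,\mathcal O_X(-d_i))=0$, the map $\operatorname{Pic}X_i\to\operatorname{Pic}X$ is surjective. Extend $L_{i-1}$ to a line bundle $E_i$ on $X_i$, and let $\xi_i$ be the class of
$$
0\to L_i\xrightarrow{\,f_i\,}E_i\to L_{i-1}\to0 .
$$

**Step 2: the product is nonzero.** Take stalks at the generic point $\eta$ of $X$. This functor is exact, so it respects Yoneda products. After dehomogenizing, $f_1,\dots,f_h$ is a regular system of parameters of $Q=\mathcal O_{\mathbb P,\eta}$. Let $\kappa$ be the residue field of $Q$. Up to a nonzero scalar, $\xi_i$ becomes the class of
$$
0\to\kappa\xrightarrow{\,f_i\,}Q/(f_1,\dots,f_i^2,\dots,f_h)\to\kappa\to0 .
$$
The minimal free resolution of $\kappa$ is the Koszul complex $\bigwedge^\bullet Q^h$, with $e_i\mapsto f_i$. On this complex, the displayed class is represented, up to sign, by contraction with the dual basis vector $e_i^*$. The composite of the $h$ contractions sends $e_1\wedge\dots\wedge e_h$ to $\pm1$, so it generates $\operatorname{Ext}^h_Q(\kappa,\kappa)\cong\kappa$. Hence $\xi_h\cdots\xi_1\ne0$.

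**Step 3: the product is zero.** By (a), $L$ is $(r+1)$-regular. So it suffices to prove the following claim and apply it with $i=1$, $Z=L$ and $\alpha=\xi_1$.

> *Let $1\le i\le h$, let $Z$ be an $(r+i)$-regular coherent sheaf on $\mathbb P$, and let $\alpha\in\operatorname{Ext}^1(Z,L_i)$. Then $\xi_h\cdots\xi_{i+1}\alpha=0$.*

For $i=h$ the conclusion means $\alpha=0$. We use descending induction on $i$. Take the sequence (1.2), in which $F=\mathcal O_{\mathbb P}(-r-i)^{\oplus b}$ and $Z'$ is $(r+i+1)$-regular. Let $\varepsilon\in\operatorname{Ext}^1(Z,Z')$ be its class.

*Case $i=h$.* Here $r+h=n-1$, so $Z'$ is a quotient of some $\mathcal O_{\mathbb P}(-n)^{\oplus c}$. Since $d>n$, condition (b) gives
$$
\operatorname{Hom}(Z',L_h)\subset H^0(L(n-d))^{\oplus c}=0,\qquad
\operatorname{Ext}^1(F,L_h)=H^1(L(n-1-d))^{\oplus b}=0 .
$$
The long exact sequence of (1.2) then gives $\operatorname{Ext}^1(Z,L_h)=0$.

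*Case $i<h$.* Put $j=r+i-(d_1+\dots+d_i)$. Then
$$
\alpha\pi\in\operatorname{Ext}^1(F,L_i)=H^1(L(j))^{\oplus b},
$$
$$
\xi_{i+1}\alpha\pi\in\operatorname{Ext}^2(F,L_{i+1})=H^2(L(j-d_{i+1}))^{\oplus b}.
$$
If $j>0$, the first group vanishes by (a). If $j\le0$, the second vanishes by (b). In either case $\xi_{i+1}\alpha\pi=0$. By the long exact sequence of (1.2), we can write $\xi_{i+1}\alpha=\alpha'\varepsilon$ with $\alpha'\in\operatorname{Ext}^1(Z',L_{i+1})$. The induction hypothesis, applied to $Z'$ and $\alpha'$, gives
$$
\xi_h\cdots\xi_{i+1}\alpha=(\xi_h\cdots\xi_{i+2}\,\alpha')\,\varepsilon=0 .
$$

This proves the claim. So $\xi_h\cdots\xi_1=0$, contradicting Step 2. ∎

**Proof of the Theorem.** By Propositions 1 and 2, $\widehat R$ has no rank one MCM module. Completion preserves rank and depth, so neither does $R$ or $R_{\mathfrak m}$. ∎

## 4. Proof of the Corollary

Here $\dim R=n$, and
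$$
\dim_K R_j=(j+1)\dim_KA_j\sim \frac{n+1}{(n-2)!}\,j^{n-1}.
$$
Hence $e(\widehat R)=n^2-1$. By the Theorem, every MCM module $M$ over the domain $\widehat R$ has rank at least two, so
$$
e(M)\ge2(n^2-1)>n^2+2 .
$$
It therefore suffices to find a parameter ideal of colength at most $n^2+2$.

Since $K$ is infinite, we may change coordinates and rescale $f$ so that it is monic of degree $n+1$ in $x_n$. Write $y_i=x_i$ for $1\le i\le n-1$, and set $y_0=y_n=0$. Consider the $n$ elements
$$
\theta_i=y_is-y_{i-1}t\in R_1\qquad(1\le i\le n).
$$
Let $C=K[y_1,\dots,y_{n-1},s,t]/(\theta_1,\dots,\theta_n)$, bigraded by degree in the $y_i$ and degree in $s,t$. The ring $A$ is free over $K[y_1,\dots,y_{n-1}]$ with basis $1,x_n,\dots,x_n^n$, and each $\theta_i$ has bidegree $(1,1)$. Hence, as vector spaces,
$$
R/(\theta)\cong\bigoplus_{k=0}^{n}\ \bigoplus_{a\ge0}C_{a,\,a+k}.
$$

We bound the summands using the relations $y_is=y_{i-1}t$.

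- For $a=0$, we have $\dim_K C_{0,b}=b+1$.
- For $a=1$, the space $C_{1,b}$ is spanned by the elements $y_is^b$. If $i\le b$, then $y_is^b=y_0s^{b-i}t^i=0$. So $\dim_K C_{1,b}\le\max(n-1-b,0)$.
- For $a\ge2$ and $b\ge1$, we have $C_{a,b}=0$. Indeed, for $1\le i,j\le n-1$ we have $y_iy_js=y_{i-1}y_jt=y_{i-1}y_{j+1}s$. Repeating this until an index reaches $0$ or $n$ gives $y_iy_js=0$. Then also $y_iy_jt=y_{i+1}y_js=0$.

Adding these bounds gives
$$
\dim_K R/(\theta)\le\sum_{k=0}^n\max(k+1,\,n-1)=(n-1)^2+n+(n+1)=n^2+2 .
$$
Thus $\theta_1,\dots,\theta_n$ is a system of parameters of $\widehat R$ of colength at most $n^2+2$. ∎

## References

[ADS] M. Auslander, S. Ding and Ø. Solberg, *Liftings and weak liftings of modules*, J. Algebra 156 (1993).

[An] C. Anghel, *The recent counterexamples to the Eisenbud–Schreyer–Weyman Ulrich problem (2003) and to Hochster's small Cohen–Macaulay conjecture (1973): a survey, with a generalization to arbitrary dimension*, arXiv:2610.30027.

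[CL] F. Call and G. Lyubeznik, *A simple proof of Grothendieck's theorem on the parafactoriality of local rings*, Contemp. Math. 159 (1994).

[Da] V. I. Danilov, *The group of ideal classes of a completed ring*, Mat. Sb. 77 (1968).

[Fl] H. Flenner, *Divisorenklassengruppen quasihomogener Singularitäten*, J. Reine Angew. Math. 328 (1981).

[GW] S. Goto and K. Watanabe, *On graded rings, I*, J. Math. Soc. Japan 30 (1978).

[Ha] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

[HLZ] S. He, J. Liu and S. Zhang, *Local obstructions to the surjectivity of spectral morphisms*, arXiv:2609.17139.

[Ma] L. Ma, *Maximal Cohen–Macaulay modules over certain Segre products*, Comm. Algebra 47 (2019); arXiv:1802.04786.

[MRR] N. Mohan Kumar, A. P. Rao and G. V. Ravindra, *On codimension two subvarieties in hypersurfaces*, arXiv:1005.3990.

[Mu] D. Mumford, *Lectures on Curves on an Algebraic Surface*, Annals of Mathematics Studies 59, Princeton, 1966.

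[Sch] H. Schoutens, *Maximal Cohen–Macaulay modules over local toric rings*, preprint.

[SGA2] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, North-Holland, 1968.
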